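\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Note}[Theorem]{Note}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\a{\alpha}
\def\om{\omega}
\def\ka{\kappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title{An elementary solution of a simple ionization model,
with a corrected count of its poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ionization of a particle bound by the potential
$-2(1+\a\sin\om t)\delta(x)$. Costin, Costin and Lebowitz described the
singularities of the Laplace transform of the solution and deduced Borel summed
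transseries for the survival and emission amplitudes. We give a short proof of a
corrected form of their theorems, valid for all $\a,\om>0$, based on a contraction
estimate and Cramer's rule. A correction is necessary: they assert that there is
always exactly one array of poles, and we exhibit an open set of parameters for
which there is none. We show that the number of arrays is always finite, that it
equals one for small $\a$, and that all the sums in the transseries converge
factorially.
\end{abstract}

\maketitle

\section{Introduction}

Perturbation theory describes the ionization of an atom by a periodic field only
for weak fields and over limited times. Exact information outside this regime
comes mostly from solvable models. One of the simplest is a $\delta$-well of
oscillating depth, given in units $\hbar=2m=1$ by
\begin{equation}\label{model}
i\psi_t=-\psi_{xx}-2(1+\a\sin\om t)\,\delta(x)\,\psi,\qquad \psi(x,0)=e^{-|x|},
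\qquad \a,\om>0.
\end{equation}
The initial state is the only bound state of the undriven well, and its energy is
$-1$. In terms of the generalized eigenfunctions $u(k,x)$ of that well,
\[
\psi(x,t)=\theta(t)e^{it}e^{-|x|}+\int_\RR\Theta(k,t)u(k,x)e^{-ik^2t}\,dk .
\]
Thus $|\theta|^2$ is the survival probability and $|\Theta|^2$ is the momentum
distribution of the emitted particle.

Complete ionization, $\theta(t)\to0$, was proved for \eqref{model} in \cite{CLR}
and for generic periodic forcing in \cite{CCLR}. The main results of Costin, Costin
and Lebowitz \cite[Theorems 1 and 2]{CCL} go much further. They concern a Laplace
transform $\Phi$, recalled below, and state that for all $\a,\om$ its singularities
are one array of square root branch points and exactly one array of simple poles.
Convergent transseries for $\theta$ and $\Theta$ follow. The argument uses a
regularized compact operator, a perturbative location of the poles, a periodic
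isospectral operator with its finite rank approximations, and a count of zeros.

These theorems cannot be proved as printed, because three of their assertions are
false.
\begin{itemize}
\item[(a)] The array of poles need not exist. It is absent for an open set of
parameters, in which $\a$ can be arbitrarily small (Theorem~\ref{T4}(ii)).
\item[(b)] The bound $O(|n|!^{-1/2})$ on the residues lacks a geometric factor. It
fails for any array of simple poles when $\a>2\sqrt\om$ (Theorem~\ref{T1}(ii)).
\item[(c)] The Borel transforms $F_n(s)$ in the transseries are meromorphic for
$\Re s>0$, but in general not analytic (Theorem~\ref{T4}(ii)).
\end{itemize}

Here we prove a corrected version by elementary means. For all $\a,\om$ we obtain
the branch point structure, the bounds on $\Phi$, the continued fraction equation
for the poles, and the transseries. The sum over the branch points turns out to
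converge factorially, where \cite{CCL} gives the rate $n^{-3}$. The poles form
finitely many arrays, which depend analytically on $\a$ as long as they remain simple
and off the cuts. For $\a<\a_0(\om)$ there is exactly one array, and its poles are
simple. \emph{We do not decide whether several arrays, or multiple poles, can occur
for $\a\ge\a_0(\om)$.} The small $\a$ expansions of \cite[Theorem 4]{CCL} are not
discussed.

The mechanism behind (a) is known in the physics literature: a resonance can move to
another sheet when a channel closes \cite{PS}. For an oscillating $\delta$-potential
of mean zero, Martinez and Reichl \cite{MR} found numerically intervals of amplitudes
without a resonance. See \cite{DJN} for decay near a threshold in time independent
problems. For \eqref{model}, the near-threshold regime is set aside in the
perturbative part of \cite{CCL} (Note~5 there), and nonexponential decay in this
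regime is described in \cite{CCL2}. We know of no earlier proof that the poles can
be absent in this model.

\subsection{The Laplace transform and its branch cuts}
Our starting point is that of \cite{CCL}. By \cite{CLR,CCLR} there is a continuous,
exponentially bounded function $\phi$ such that
\begin{equation}\label{amp}
\theta(t)=1+2i\int_0^t\phi(s)\,ds,\qquad
\Theta(k,t)=\sqrt{\frac2\pi}\,\frac{|k|}{1-i|k|}\int_0^t\phi(s)e^{i(1+k^2)s}\,ds,
\end{equation}
and whose Laplace transform $\Phi(p)=\int_0^\infty\phi(t)e^{-pt}dt$ satisfies, for
large $\Re p$,
\begin{equation}\label{fe}
\Phi(p)=\frac{\a}{2i}\left[\frac{\Phi(p-i\om)}{\ka(p-i\om)-1}
-\frac{\Phi(p+i\om)}{\ka(p+i\om)-1}\right]+\frac{\a\om}{p^2+\om^2}.
\end{equation}
Here $\ka(p)=\sqrt{1-ip}=e^{-i\pi/4}\sqrt{p+i}$ has positive real part for $\Re p>0$.
(The root $\sqrt{ip-1}$ of \cite{CCL} is $i\ka$.) We use no other result about the
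model. Throughout,
\[
a=\a/2,\qquad \ka_n=\ka(p-in\om),\qquad \beta_n=1+n\om\qquad(n\in\ZZ).
\]

The $\ka_n$ branch at the points $-i\beta_m$, so a statement about poles in the left
half plane requires a choice of cuts. Fix $|\gamma|<\pi/2$ and cut along the rays
\[
\Gamma_n=\{-i\beta_n-s:\ s\in e^{i\gamma}[0,\infty)\}.
\]
The transseries of \cite{CCL} correspond to $\gamma=0$. Let $\cS$ be the cut plane,
with both edges of every cut included. On $\cS$ all the $\ka_n$ take values in the
closed half plane
\[
\Pi=\{\zeta:\ -\tfrac{3\pi}4+\tfrac\gamma2\le\arg\zeta\le\tfrac\pi4+\tfrac\gamma2\}\cup\{0\},
\]
which does not contain $-1$.

We call $p\in\cS$ a \emph{resonance} if the recurrence
\begin{equation}\label{hom}
(\ka_n-1)u_n=a(u_{n+1}+u_{n-1}),\qquad n\in\ZZ,
\end{equation}
has a bounded solution $u\ne0$. Resonances come in \emph{arrays} $p_n=p_0-in\om$,
$n\in\ZZ$. The continued fractions associated with \eqref{hom} are
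\begin{equation}\label{cf}
r_n=\cfrac{a}{\ka_n-1-\cfrac{a^2}{\ka_{n+1}-1-\cdots}}\ ,\qquad
\tilde r_n=\cfrac{a}{\ka_n-1-\cfrac{a^2}{\ka_{n-1}-1-\cdots}}\ .
\end{equation}

\section{Main results}
\subsection{Results for general $\a,\om$}

\begin{Theorem}\label{T1}
Let $\a,\om>0$ and $|\gamma|<\pi/2$.

(i) In the closed right half plane, $(1+|p|)^2\Phi(p)$ is bounded and $\Phi$ is
analytic except at the points $-i\beta_n$. Near these it is analytic in
$\sqrt{p+i\beta_n}$.

(ii) $\Phi$ continues meromorphically to $\cS$, and its poles are resonances. The
resonances form finitely many arrays, possibly none. For each $\epsilon>0$,
$(1+|p|)^2\Phi(p)$ is bounded at distance at least $\epsilon$ from them. Along an
array the poles have bounded order, and the coefficients of their principal parts are
\begin{equation}\label{resbound}
O\big(c^{|n|}\,|n|!^{-1/2}\big)\qquad\text{for every }c>\a/(2\sqrt\om).
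\end{equation}
If all the $p_n$ are simple poles, their residues $R_n$ satisfy no such bound with
$c<\a/(2\sqrt\om)$.

(iii) Every resonance has $\Re p<0$. The continued fractions \eqref{cf} converge to
meromorphic functions, and the resonances are the solutions of $r_1=1/\tilde r_0$ (an
equality on the Riemann sphere). At a resonance $u$ is unique up to a factor, and
$u_n/u_{n-1}=r_n$.

(iv) Locally, the resonances are the zeros of an analytic determinant $\Delta(p,\a)$,
defined in \S\ref{reduction}. If $p_0$ is a simple zero, then the poles at the $p_n$
are at most simple, $p_n$ and $R_n$ are analytic in $\a$ near the given value, and
\begin{equation}\label{resformula}
R_n=2i^n(\ka_n-1)u_n\,
\frac{\sum_m i^{-m}u_m/(\ka_m+1)}{\sum_m u_m^2/\ka_m}\,\bigg|_{p=p_0}.
\end{equation}
The number of arrays of resonances, counted with multiplicity, is constant on any
interval of $\a>0$ in which no resonance meets a cut.
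\end{Theorem}

Call $\gamma$ \emph{admissible} if no resonance lies on an edge of a cut. Write
$\Phi_+$ and $\Phi_-$ for the values of $\Phi$ on the upper and lower edges, and put
\[
J_n(s)=\frac1{2\pi i}\big(\Phi_--\Phi_+\big)(-i\beta_n-s).
\]

\begin{Theorem}\label{T2}
Let $\a,\om>0$. If $\gamma=0$ is not admissible, then every small $\gamma\ne0$ is.
For admissible $\gamma$ and all $t>0$ the following hold.

(i) With $F_n(s)=-2iJ_n(s)/(s+i\beta_n)$,
\begin{equation}\label{ts1}
\theta(t)=2i\sum_{\rm poles}\Res\frac{\Phi(p)e^{pt}}{p}
+\sum_{n\in\ZZ}e^{-i\beta_nt}\int_0^{\infty e^{i\gamma}}e^{-st}F_n(s)\,ds .
\end{equation}
An array of simple poles contributes $2i\sum_n(R_n/p_n)e^{p_nt}$.

(ii) With $E=1+k^2$ and $G_n(s)=-J_n(s)/(s+i\beta_n-iE)$,
\begin{multline}\label{ts2}
\Theta(k,t)=\sqrt{\frac2\pi}\,\frac{|k|}{1-i|k|}\bigg[\Phi(-iE)
+\sum_{\rm poles}\Res\frac{\Phi(p)e^{(p+iE)t}}{p+iE}\\
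+\sum_{n\in\ZZ}e^{i(E-\beta_n)t}\int_0^{\infty e^{i\gamma}}e^{-st}G_n(s)\,ds\bigg].
\end{multline}

(iii) All these sums converge factorially: their $n$th terms are
$O(C^{|n|}|n|!^{-1/2})$. The functions $F_n$ and $G_n$ are meromorphic for $\Re s>0$
and analytic in $\sqrt s$ near $0$, except that for $\beta_n=E$ one must first
multiply $G_n$ by $\sqrt s$. On the ray of integration they are analytic in $s\neq0$,
analytic in $\a$ near the given value, and $O((|n|+|s|)^{-3})$ for large $|n|+|s|$.
\end{Theorem}

By (iii), the integrals are the Borel sums, in the direction $\gamma$, of their
asymptotic series in $t^{-1/2}$. (The factor $e^{iEt}$ in the last sum of \eqref{ts2}
is omitted in \cite{CCL}.)

\begin{Corollary}\label{C3}
For all $\a,\om>0$, as $t\to\infty$,
\[
\theta(t)\to0,\qquad
\Theta(k,t)\to\sqrt{\frac2\pi}\,\frac{|k|}{1-i|k|}\,\Phi(-i(1+k^2)).
\]
\end{Corollary}

\subsection{The number of poles: results for small $\a$}
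Put
\[
d=\min_n|\beta_n|,\qquad \rho=\sqrt{1+d}-1,\qquad L=\sqrt{1+\om/2}-1 .
\]

\begin{Theorem}\label{T4}
(i) Let $\gamma=0$. For every $\om>0$ there is $\a_0>0$ such that, for $0<\a<\a_0$,
$\Phi$ has exactly one array of poles. The poles are simple, $R_n=O(|n|!^{-1/2})$,
and $p_n,R_n$ extend analytically to the disk $|\a|<\a_0$. If $\om^{-1}\notin\NN$ one
can take $\a_0=\frac15\sqrt{\rho L}$, and then $F_n(s),G_n(s)$, $s>0$, are also
analytic in this disk.

(ii) Let $|\gamma|<\pi/2$. For every small enough $\a>0$ there is a frequency
\[
\om=1+\a^2/\sqrt2+O(\a^4)
\]
for which $\Phi$ has no pole in $\cS$. The same is true for all nearby $(\a,\om)$.
In the example with $\gamma=0$, the function $F_{-1}$ has a pole in $\Re s>0$.
\end{Theorem}

\begin{Note}\label{N5}\rm
The count in \cite[\S3.5]{CCL} applies the argument principle to a period strip and
cancels the two sides of the strip against each other. On $\cS$ these sides are, up to
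translation, the two edges of a cut, where one of the $\ka_n$ takes opposite values.
They do not cancel, and a zero can leave through one of them. Drawing the cuts in the
right half plane, as in \cite[\S3.3]{CCL}, does not restore the count. In that case
$\ka$ is analytic in the whole left half plane, where $\Im\ka^2>0$. All the $\Im\ka_n$
then have the same strict sign, and \eqref{flux} below excludes resonances there for
every $\a>0$.
\end{Note}

\section{Proofs}
\subsection{Organization of the paper and main ideas}
In \S\ref{reduction} we rewrite \eqref{fe} as a three term recurrence whose
coefficients have no poles. Its diagonal grows like $|n|^{1/2}$, so both tails can be
solved by contraction, whatever the size of $\a$. What remains is a finite linear
system. Theorem~\ref{T1} is read off from Cramer's rule and the formula for the tails
in \S\ref{pf1}. The same formula controls the jumps across the cuts, which gives
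Theorem~\ref{T2} in \S\ref{pf2}. For small $\a$ the finite system is a single equation,
and we solve it in \S\ref{pf4}.

Several ingredients are borrowed. The use of the transform of $\psi(0,t)$ as the
unknown is suggested in a footnote of \cite{CCL} and appears in \cite{CCL2}. The
argument of Lemma~\ref{Lflux} is from \cite{CLR,CCLR}, and the contour deformation is
that of \cite{CCL}. The link between continued fractions and decaying solutions is
classical \cite{Gautschi}, and the elimination of the tails is a Schur complement.

\subsection{Reduction to a finite system}\label{reduction}
For large $\Re p$ let $Y=1/p+\Phi/(\ka-1)$. Equation \eqref{fe} and the identity
$\ka^2-1=-ip$ give, respectively,
\[
\Phi(p)=-ia\,[Y(p-i\om)-Y(p+i\om)],\qquad \Phi=(\ka-1)Y+\frac{i}{\ka+1}.
\]
Hence $y_n=i^{-n}Y(p-in\om)$ is a bounded solution of
\begin{equation}\label{rec}
(\ka_n-1)y_n-a(y_{n+1}+y_{n-1})=b_n,\qquad b_n=\frac{i^{-n-1}}{\ka_n+1},
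\end{equation}
and
\begin{equation}\label{Phiy}
i^{-n}\Phi(p-in\om)=a(y_{n+1}+y_{n-1})=(\ka_n-1)y_n-b_n .
\end{equation}
We write $\|\cdot\|$ for the supremum over $n$. Since $-1\notin\Pi$, $\|b\|$ is bounded
on $\cS$. Also $|p-in\om|=|\ka_n^2-1|\le|\ka_n-1|(|\ka_n-1|+2)$, so on every branch
\begin{equation}\label{low}
|\ka_n-1|\ge\sqrt{1+|p-in\om|}-1 .
\end{equation}

\begin{Lemma}\label{Ltail}
Let $a$ be complex, let $b$ be any bounded sequence, and let $\lambda>2|a|$.

(i) If $|\ka_n-1|\ge\lambda$ for all $n$, then \eqref{rec} has exactly one bounded
solution, and $\|y\|\le\|b\|/(\lambda-2|a|)$.

(ii) If $|\ka_n-1|\ge\lambda$ for $n\ge N$, then $r_n$ converges for $n\ge N$, and
\begin{equation}\label{rn}
r_n=\frac{a}{\ka_n-1-ar_{n+1}},\qquad |r_n|\le\frac{|a|}{|\ka_n-1|-|a|}<1 .
\end{equation}
The bounded solutions of the equations \eqref{rec} with $n\ge N$ are exactly
\begin{equation}\label{tail}
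y_n=r_Nr_{N+1}\cdots r_n\,y_{N-1}+v_n\qquad(n\ge N),
\end{equation}
where $y_{N-1}$ is arbitrary, $v$ does not depend on it, and
$\|v\|\le\|b\|/(\lambda-2|a|)$. The $r_n$ and $v_n$ are analytic in any parameters on
which the data depend analytically, if the hypotheses hold locally uniformly. The
same statements hold for $n\le-N$, with $\tilde r_n$ in place of $r_n$.
\end{Lemma}

\begin{proof}
The map $y_n\mapsto[b_n+a(y_{n+1}+y_{n-1})]/(\ka_n-1)$ contracts the supremum norm by
the factor $2|a|/\lambda$. This proves (i). In case (ii) it shows that there is exactly
one bounded solution for each value of $y_{N-1}$. Let $v$ be the one with $y_{N-1}=0$.

For $n\ge N$ the maps $w\mapsto a/(\ka_n-1-aw)$ send the closed unit disk into itself,
with Lipschitz constant at most $|a|^2/(\lambda-|a|)^2<1$. Hence the continued fractions
converge and satisfy \eqref{rn}. By \eqref{rn} the products $r_N\cdots r_n$ form a
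bounded solution of the homogeneous equations, which gives \eqref{tail}. Both
iterations converge uniformly, and so preserve analyticity.
\end{proof}

Since $|\ka_n|\sim\sqrt{\om|n|}$, it follows from \eqref{rn} that, for $a\ne0$ and
locally uniformly in $p$,
\begin{equation}\label{rasym}
|r_n|\sim|\tilde r_{-n}|\sim\frac{|a|}{\sqrt{\om n}}\qquad(n\to+\infty).
\end{equation}

Near any point of $\cS$ all the $\ka_n$ are analytic in one local variable. This
variable is $\sqrt{p+i\beta_m}$ at the branch point $-i\beta_m$, and $p$ elsewhere; at
an edge we continue across the cut. The sequence $b$ stays bounded in a small
neighborhood.

Let $(p,\a)$ range over a bounded set. By \eqref{low} we can fix $N\ge1$ so that
Lemma~\ref{Ltail}(ii) applies to both tails $|n|\ge N$. Substitute
\[
y_N=r_Ny_{N-1}+v_N,\qquad y_{-N}=\tilde r_{-N}\,y_{-N+1}+v_{-N}
\]
into the equations \eqref{rec} with $|n|<N$. We get $2N-1$ linear equations in $2N-1$
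unknowns, with coefficients analytic in $\a$ and the local variable. Let
$\Delta(p,\a)$ be their determinant. The solutions of this system correspond one to one
to the bounded solutions of \eqref{rec}, and likewise when $b=0$. Cramer's rule and
\eqref{tail} therefore give:
\begin{equation}\label{cramer}
\parbox{0.85\textwidth}{\itshape The resonances are the zeros of $\Delta$. Where
$\Delta\ne0$, \eqref{rec} has exactly one bounded solution $y$. The products
$\Delta\,y_n$ are analytic, also at the zeros of $\Delta$, and locally bounded
uniformly in $n$.}
\end{equation}

\begin{Lemma}\label{Lflux}
For $\a>0$ there is no resonance with $\Re p\ge0$.
\end{Lemma}

\begin{proof}
A bounded solution $u$ of \eqref{hom} decays factorially, by \eqref{tail} and
\eqref{rasym}. Multiply \eqref{hom} by $\bar u_n$ and sum over $n$. The right side is
real, so
\begin{equation}\label{flux}
\sum_n|u_n|^2\,\Im\ka_n=0 .
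\end{equation}
For $\Re p\ge0$ we have $\Im\ka_n\le0$, with equality only if $1-n\om-ip\ge0$. Thus
$u_n=0$ for all large positive $n$, and then \eqref{hom} gives $u=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{pf1}
\subsubsection{Continuation and bounds}
By \eqref{low} and Lemma~\ref{Ltail}(i), the region $|\Re p|\ge(2+\a)^2$ contains no
resonance, and $\|y\|$ is bounded there. Modulo $i\om\ZZ$, the rest of $\cS$ is covered
by a compact connected piece of the strip between the lines containing $\Gamma_0$ and
$\Gamma_1$. On this piece one $N$ serves, and $\Delta\not\equiv0$ by Lemma~\ref{Lflux}.
As $\Delta$ is analytic in the local variable at every point, edges included, it has
finitely many zeros. So there are finitely many arrays of resonances, all in $\Re p<0$.

By uniqueness, $a(y_1+y_{-1})$ equals $\Phi$ for large $\Re p$. By \eqref{cramer} it
continues $\Phi$ meromorphically to $\cS$, and it is analytic in the local variable
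away from the resonances. The identities \eqref{fe} and \eqref{Phiy} persist under
this continuation.

Let $\cS_\epsilon$ be the part of $\cS$ at distance at least $\epsilon$ from the
resonances. It is invariant under $p\mapsto p\pm i\om$, and for small $\epsilon$ it
contains the closed right half plane. By compactness $\|y\|$ is bounded on
$\cS_\epsilon$ within the strip above. By \eqref{Phiy}, $\Phi$ is then bounded on all of
$\cS_\epsilon$. For large $|p|$, \eqref{fe} gives
\[
|\Phi(p)|\le C|p|^{-1/2}\big(|\Phi(p-i\om)|+|\Phi(p+i\om)|\big)+C|p|^{-2}.
\]
Four applications of this inequality yield $\Phi=O(|p|^{-2})$ on $\cS_\epsilon$. This
proves (i) and the first three sentences of (ii).

\subsubsection{Principal parts}
Near a resonance $p_0$, \eqref{Phiy} and \eqref{tail} show that for $n\ge N$
\[
\Phi(p-in\om)=i^n(\ka_n-1)\,r_N\cdots r_n\,y_{N-1}(p)+\text{an analytic function}.
\]
The orders of the poles are therefore bounded, and \eqref{resbound} follows from
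\eqref{rasym} and Cauchy's formula on a small circle around $p_0$. Since $\Re p_0<0$,
no $\ka_n$ equals $1$ at $p_0$. If all the $p_n$ are simple poles, we thus get
$|R_n/R_{n-1}|\sim a/\sqrt{\om n}$, which excludes $c<a/\sqrt\om$. Negative $n$ are
treated in the same way. This completes (ii).

\subsubsection{Continued fractions}
The recursion \eqref{rn} is an invertible M\"obius map. It carries convergence on the
Riemann sphere from large $n$ to all $n$. The limits are meromorphic, and are finite and
nonzero for large $\Re p$. The same holds for $\tilde r_n$. By Lemma~\ref{Ltail}, the
solution of \eqref{hom} bounded at $+\infty$ is unique up to a factor, and it has
$u_n/u_{n-1}=r_n$. The one bounded at $-\infty$ has $u_0/u_1=\tilde r_0$. The two are
proportional exactly when $r_1=1/\tilde r_0$. This proves (iii).

\subsubsection{Simple zeros}
Let $p_0$ be a simple zero of $\Delta$. By \eqref{cramer} the $y_n$ have at most simple
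poles, and by the implicit function theorem their position and residues are analytic
in $\a$. The residues form a bounded solution of \eqref{hom}, so they equal $\sigma u_n$
for a constant $\sigma$. Multiply \eqref{rec} by $u_n$, sum over $n$, and use
\eqref{hom} at $p_0$:
\[
\sum_n\big(\ka_n(p)-\ka_n(p_0)\big)u_n\,y_n(p)=\sum_nu_nb_n(p).
\]
Since $\ka_n'=-i/(2\ka_n)$, the limit $p\to p_0$ gives
$-\frac i2\sigma\sum u_n^2/\ka_n=\sum u_nb_n$. The same computation applies with
$\bar u$ in place of $b$, and shows that $\sum u_n^2/\ka_n\ne0$. Now
$R_n=i^n(\ka_n-1)\sigma u_n$ is \eqref{resformula}.

The last assertion of (iv) is the argument principle for $\Delta$ in the half strip
between $\Gamma_0$ and $\Gamma_1$, truncated far to the left. There are no zeros on its
two ends, and by hypothesis none on its two sides. \qed

\subsection{Proof of Theorem~\ref{T2} and Corollary~\ref{C3}}\label{pf2}
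\subsubsection{The jumps}
Through any gap between consecutive branch points, the $\ka_n$ continue analytically to
the whole open left half plane, where $\ka_n\ne-1$. Hence \eqref{cramer} continues
$\Phi$ meromorphically through that gap. Along $\Gamma_n$, the functions $\Phi_\pm$ are
the continuations through the gaps above and below $-i\beta_n$. So $J_n$ is meromorphic
for $\Re s>0$ and does not depend on $\gamma$.

In the sector $|\arg s|\le\pi/4$ the two corresponding determinants do not vanish for
small $|s|$, by Lemma~\ref{Lflux}, nor for large $|s|$, by Lemma~\ref{Ltail}(i). They
have finitely many zeros there. By periodicity it suffices to consider $\Gamma_0$, so
only finitely many $\gamma\in[-\pi/4,\pi/4]$ fail to be admissible.

Fix an admissible $\gamma$. On the ray $s\in e^{i\gamma}(0,\infty)$, \eqref{cramer} shows
that $J_n$ is analytic in $s$ and $\a$, and Theorem~\ref{T1}(ii) gives
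$J_n=O((1+|n|+|s|)^{-2})$. Near $s=0$, $\Phi_\pm$ are the values of one analytic function
at opposite values of $\sqrt{p+i\beta_n}$. Thus $J_n$ is an odd analytic function of
$\sqrt s$.

Let $w$ be the difference of the solutions $y$ on the two edges of $\Gamma_0$, at
$p=-i-s$. It is bounded along the ray, and \eqref{cramer} with the Schwarz lemma near
$s=0$ gives $\|w\|\le C|s|^{1/2}$. Only $\ka_0$ jumps across $\Gamma_0$, so $w$ satisfies
\eqref{hom} for $n\ne0$. Moreover $|\ka_n|^2=|s+in\om|\ge|n|\om\cos\gamma$. Hence
Lemma~\ref{Ltail}(ii) applies with one $N$ on the whole ray, and
$|r_n|,|\tilde r_{-n}|\le Cn^{-1/2}$ for $n\ge N$. By \eqref{Phiy},
$2\pi|J_n|=a|w_{n+1}+w_{n-1}|$, so that
\begin{equation}\label{jump}
|J_n(s)|\le C^{|n|+1}\,|n|!^{-1/2}\,|s|^{1/2}.
\end{equation}

These facts and \eqref{resbound} give (iii), except for the behavior of $F_n$ at $s=0$
when $\beta_n=0$. In that case $\Phi=(\ka_0-1)y_0-b_0$ near $p=0$, where $\ka_0$ and $b_0$
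have no jump and $\ka_0-1=O(p)$. So $J_n=O(s^{3/2})$, and $F_n$ is again analytic in
$\sqrt s$.

\subsubsection{Inversion}
By Theorem~\ref{T1}(i),
$\phi(t)=(2\pi i)^{-1}\int_{-i\infty}^{i\infty}\Phi(p)e^{pt}dp$. Apply the residue
theorem to each half strip between consecutive cuts from $\Gamma_{-M}$ to $\Gamma_M$, and
add the results. The inner edges combine into jumps, and the two outer edges contribute
$O(M^{-2})$. Letting $M\to\infty$ we obtain, for $t>0$,
\begin{equation}\label{phiseries}
\phi(t)=\sum_{\rm poles}\Res\big(\Phi(p)e^{pt}\big)
+\sum_ne^{-i\beta_nt}\int_0^{\infty e^{i\gamma}}e^{-st}J_n(s)\,ds .
\end{equation}
By \eqref{resbound} and \eqref{jump}, the sum of the absolute values of the terms, with
absolute values taken inside the integrals, is $O(t^{-3/2})$ as $t\to\infty$. Thus
$\phi$ is integrable, and for real $E$
\[
\int_0^t\phi(\tau)e^{iE\tau}d\tau=\Phi(-iE)-\int_t^\infty\phi(\tau)e^{iE\tau}d\tau .
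\]
In the last integral we may integrate \eqref{phiseries} term by term. With $E=1+k^2$,
\eqref{amp} gives \eqref{ts2}. With $E=0$ it gives \eqref{ts1}, because \eqref{Phiy} at
$p=0$, $n=0$ reads $\Phi(0)=-b_0=i/2$, so that $1+2i\Phi(0)=0$. The corollary follows
from the last display. \qed

\subsection{Proof of Theorem~\ref{T4}}\label{pf4}
Let $\a$ be complex with $|\a|<L/5$. Every array meets the strip $|\Im p|\le\om/2$, and
we work there. By \eqref{low}, $|\ka_n-1|\ge L$ for $n\ne0$, so we can take $N=1$:
\begin{equation}\label{scalar}
\Delta=\ka_0-1-a(r_1+\tilde r_{-1}),\qquad y_0=\frac{\cN}{\Delta},\qquad
\cN=b_0+a(v_1+v_{-1}).
\end{equation}
Lemma~\ref{Ltail} gives
\begin{equation}\label{small}
|\Delta-(\ka_0-1)|\le|\a|^2/L,\qquad |\cN-b_0|\le\frac{|\a|}{L-|\a|}\,\|b\| .
\end{equation}
In particular every resonance in the strip has $|\ka_0-1|\le|\a|^2/L$, and so
$p=O(a^2)$. At a simple zero of $\Delta$,
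\begin{equation}\label{R1}
R_n=i^n(\ka_n-1)u_n\frac{\cN}{\partial_p\Delta},\qquad
u_0=1,\quad u_n=r_1\cdots r_n,\quad u_{-n}=\tilde r_{-1}\cdots\tilde r_{-n}\quad(n>0).
\end{equation}
For $\a>0$ neither $u_n$ nor $\ka_n-1$ vanishes. If $\cN\neq0$, every $p_n$ is therefore
a simple pole. As $\a<L/5<2\sqrt\om$, \eqref{resbound} gives $R_n=O(|n|!^{-1/2})$.

\subsubsection{Part (i) for $\om^{-1}\notin\NN$}
Here $0<d\le\min(1,\om/2)$, so $\rho\le\min(\sqrt2-1,L)$ and $\a_0\le L/5$. Let
$|\a|<\a_0$ and $x=\ka_0-1$. The map $p=i(2x+x^2)$ sends the disk $|x|<\rho$ conformally
into $|p|<d$, which meets no cut. By \eqref{small}, $|\Delta-x|<\rho/25$. All resonances
in the strip therefore have $|x|<\rho/25$, and by Rouch\'e's theorem there is exactly
one, a simple zero of $\Delta$.

For $\gamma=0$ the distance from $-1$ to $\Pi$ is $1/\sqrt2$, so $\|b\|\le\sqrt2$. At the
zero, $|\cN|\ge(2+\rho)^{-1}-\sqrt2/4>0$. Analyticity in $\a$ follows from the implicit
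function theorem, from \eqref{R1}, and from the fact that $\Delta\ne0$ on the cuts.

\subsubsection{Part (i) for $\om=1/m$}
The local variable at $p=0$ is $\zeta=\ka_m$, with $p=i\zeta^2$ and
$\ka_0=\sqrt{1+\zeta^2}$. Resonances have $\zeta=O(a)$, so put $\zeta=az$. For bounded $z$
and small $a$, the function $\Delta/a^2$ is analytic in $(z,a)$. At $a=0$ it equals
$z^2/2-\mu$, where
\[
\mu=\frac1{\sqrt{1-\om}-1}+\frac1{\sqrt{1+\om}-1}
=\frac{\sqrt{1+\om}-\sqrt{1-\om}}{\om}>0 .
\]
It thus has two simple zeros, analytic in $a$ and close to $\pm\sqrt{2\mu}$. For $a>0$
only the one near $+\sqrt{2\mu}$ gives $\zeta\in\Pi$, that is, a point of $\cS$. There
$\cN=-i/2+O(a)$, and $1/\partial_p\Delta=2iz/\partial_z(\Delta/a^2)$ is analytic at $a=0$.
Now apply \eqref{R1}.

\subsubsection{Part (ii): the array disappears}
Let $a>0$ be small and $\om=\nu^2$ with $1\le\nu\le1+2a^2$. The estimates below are
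uniform in $\nu$. All resonances in the strip have $p=O(a^2)$, and the only cut near
$p=0$ is $\Gamma_{-1}$. We use its local variable $\zeta=\ka_1$, for which
\[
p=i(\zeta^2+\om-1),\qquad \ka_n^2=\zeta^2+(1-n)\om .
\]
The points of $\cS$ near $0$ correspond to the small $\zeta\in\Pi$. For $n\ne1$, $\ka_n$ is
an analytic function of $\zeta^2$. At $\zeta=0$ it is positive for $n\le0$, while
$\ka_2=-i\nu$. By \eqref{scalar} and \eqref{rn},
\[
\Delta=\sqrt{\nu^2+\zeta^2}-1+\frac{a^2}{1-\zeta+ar_2}-a\tilde r_{-1}.
\]
Here $ar_2=a^2/(\ka_2-1)+O(a^4)$ and $a\tilde r_{-1}=a^2/(\ka_{-1}-1)+O(a^4)$ are analytic
functions of $\zeta^2$ in a fixed disk. Consequently
\begin{equation}\label{expand}
\Delta(\zeta)=\Delta(0)+a^2\zeta+\tfrac12\zeta^2
+O\big(a^4|\zeta|+a^2|\zeta|^2+|\zeta|^4\big).
\end{equation}
At $\zeta=0$ we have $ar_2=\frac12(-1+i)a^2+O(a^4)$, while
$a\tilde r_{-1}=(\sqrt2+1)a^2+O(a^4)$ is real. Hence
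\[
\Re\Delta(0)=\nu-1-\sqrt2\,a^2+O(a^4),\qquad \Im\Delta(0)=-\tfrac12a^4+O(a^6).
\]
By the intermediate value theorem we can choose $\nu\in(1,1+2a^2)$ so that
\begin{equation}\label{tune}
\Re\Delta(0)=\tfrac12(1+\tan\gamma)\,a^4 .
\end{equation}
Then $\nu=1+\sqrt2a^2+O(a^4)$, that is, $\om=1+\a^2/\sqrt2+O(\a^4)$.

A resonance has $\zeta^2=O(a^2)$. For such a zero of $\Delta$, \eqref{expand} gives
$|\zeta|^2\le C(a^4+a^2|\zeta|)$, so in fact $\zeta=O(a^2)$. Putting $\zeta=a^2z$ we find,
for bounded $z$,
\[
2a^{-4}\Delta=z^2+2z+1+\tan\gamma-i+O(a^2)
=(z+1)^2-\frac{e^{i(\pi/2+\gamma)}}{\cos\gamma}+O(a^2).
\]
As $a\to0$ the zeros tend to
\[
z_\pm=-1\pm\frac{e^{i(\pi/4+\gamma/2)}}{\sqrt{\cos\gamma}} .
\]
Both points lie on the line through $-1$ parallel to the boundary of $\Pi$, and so at a
positive distance from $\Pi$. For small $a$, therefore, no zero has $\zeta\in\Pi$. There is
no resonance, and $\Phi$ has no pole in $\cS$. The argument needs \eqref{tune} only up to
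a small multiple of $a^4$, which is an open condition on $(\a,\om)$.

Finally let $\gamma=0$. By Rouch\'e's theorem $\Delta$ has a zero $\zeta_*=a^2(z_-+o(1))$,
and $\arg z_-=-7\pi/8$. The continuation through the gap below $-i\beta_{-1}$ corresponds
to $-\pi<\arg\zeta<-\pi/2$. At $\zeta_*$ we have $\cN\ne0$ and $\ka_0\ne1$, so $\Phi_-$ has
a pole there. The value of $\Phi_+$ at the same $p$ is computed at $-\zeta_*$, which is not
a zero of $\Delta$. Thus $J_{-1}$ and $F_{-1}$ have a pole at $s=-i\zeta_*^2$, and
$\Re s>0$. \qed

\begin{thebibliography}{9}

\bibitem{CCL} Costin O., Costin R.D., Lebowitz J.L., \emph{Nonperturbative time dependent
solution of a simple ionization model}, Commun. Math. Phys. 361 (2018), 217--238.
Statements and section numbers refer to arXiv:1706.07129.

\bibitem{CCL2} Costin O., Costin R.D., Lebowitz J.L., \emph{Ionization by an oscillating
field: resonances and photons}, J. Stat. Phys. 175 (2019), 681--689; arXiv:1710.05340.

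\bibitem{CCLR} Costin O., Costin R.D., Lebowitz J.L., Rokhlenko A., \emph{Evolution of a
model quantum system under time periodic forcing: conditions for complete ionization},
Commun. Math. Phys. 221 (2001), 1--26.

\bibitem{CLR} Costin O., Lebowitz J.L., Rokhlenko A., \emph{Exact results for the
ionization of a model quantum system}, J. Phys. A 33 (2000), 6311--6319.

\bibitem{DJN} Dinu V., Jensen A., Nenciu G., \emph{Nonexponential decay laws in
perturbation theory of near threshold eigenvalues}, J. Math. Phys. 50 (2009), 013516.

\bibitem{Gautschi} Gautschi W., \emph{Computational aspects of three-term recurrence
relations}, SIAM Rev. 9 (1967), 24--82.

\bibitem{MR} Martinez D.F., Reichl L.E., \emph{Transmission properties of the oscillating
$\delta$-function potential}, Phys. Rev. B 64 (2001), 245315; arXiv:cond-mat/0106264.

\bibitem{PS} Potvliege R.M., Shakeshaft R., \emph{Movement and interplay of the bound
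state, resonance, and shadow poles of the scattering amplitude in multiphoton processes},
Phys. Rev. A 38 (1988), 6190--6203.

\end{thebibliography}
\end{document}
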